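\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\title{Exceptional times for the propagation of superprocesses:\\ general motions and exact dimensions}
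\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The support of a Dawson--Watanabe superprocess $X$ with symmetric stable motion is the whole space at almost every time before extinction. Hong and Mytnik showed that it is nevertheless compact on a set of times of Hausdorff dimension one. We prove the latter statement for every Feller motion on $\R^d$, and then determine how far the support can collapse. Let $\Phi(X_t)$ be the rate at which mass jumps out of the support. For every L\'evy motion we show that $\Phi(X_t)\le1/2$ at all times, and we compute the dimension of the set of times at which the support is a compact subset of a given open set. For symmetric $\alpha$-stable motions, the times of compact support with $\Phi(X_t)=a$ have dimension $1-2a$ in every interval before extinction, simultaneously for all $a\in(0,1/2]$. In this case the volume of the support is always at least an explicit multiple of $X_t(1)^{d/\alpha}$, and the constant is attained asymptotically by balls around the extinction point.
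\end{abstract}

\section{Introduction}

Let $M_F$ be the space of finite measures on $\R^d$, $d\ge1$, with the weak topology. For $\mu\in M_F$ we write $\mu(f)=\int f\,d\mu$, and $S(\mu)$ for the closed support. Let $Y$ be a conservative c\`adl\`ag Feller process on $\R^d$, with laws $\Pi_x$, semigroup $P_t$ and generator $(\cA,\cD(\cA))$ on $C_0(\R^d)$. The Dawson--Watanabe superprocess with motion $Y$ is the continuous $M_F$-valued strong Markov process $X$ such that, for $\phi\in\cD(\cA)$,
\begin{equation}\label{MP}
X_t(\phi)=X_0(\phi)+\int_0^tX_s(\cA\phi)\,ds+M_t(\phi),\qquad \langle M(\phi)\rangle_t=\int_0^tX_s(\phi^2)\,ds,
\end{equation}
where $M(\phi)$ is a continuous martingale; see \cite[Chapter II]{Per02}. Its law from $X_0=\mu$ is $\P_\mu$, and $\zeta=\inf\{t:X_t=0\}$ is its extinction time. Unless stated otherwise, $X_0\ne0$.

If the motion has jumps, the support spreads at once.

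\begin{thmx}[Perkins \cite{Per90}]\label{tA}
Suppose that $Y$ is a L\'evy process, and that the supports of the convolution powers of its L\'evy measure cover $\R^d$. Then for each $t>0$, $S(X_t)=\R^d$ a.s.\ on $\{X_t\ne0\}$.
\end{thmx}

Further motions are treated in \cite{EP91}. Theorem \ref{tA} concerns one time $t$, and it leaves room for exceptional times. Let $B(x,r)$ be the open ball and $B_r=B(0,r)$. For $D\subseteq\R^d$ put
\[
H_D=\{t>0:\ S(X_t)\text{ is a nonempty compact subset of }D\},
\]
and set $H=H_{\R^d}$ and $H_x^r=H_{\overline B(x,r)}$. Perkins conjectured that $H\neq\emptyset$ for symmetric stable motions. The first exceptional times were found near extinction.

\begin{thmx}[Tribe \cite{Tri92}]\label{tB}
There is a random point $F$ such that $X_t/X_t(1)\to\delta_F$ a.s.\ as $t\uparrow\zeta$. If $\cA$ is bounded, or if $d=1$ and $Y$ is symmetric stable of index $\alpha<1/2$, then a.s.\ $H_F^r$ accumulates at $\zeta$ for each $r>0$.
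\end{thmx}

Hong and Mytnik \cite{HM22} showed that for $\alpha<2/3$ the exceptional times are dense and have full Hausdorff dimension, first for $d=1$ and then for all $d$. They recently removed the restriction on $\alpha$, which settles Perkins' conjecture.

\begin{thmx}[Hong and Mytnik \cite{HM26}]\label{tC}
Let $Y$ be symmetric stable on $\R^d$ with index $\alpha\in(0,2)$. Almost surely, $\dim(H\cap(s,t))=1$ for all $0\le s<t\le\zeta$, and $\dim(H_F^r\cap(t,\zeta))=1$ for all $r>0$ and $0\le t<\zeta$.
\end{thmx}

Two questions remain. One is which motions have exceptional times. The other is how small the support can be, and how often. Theorem \ref{tC} gives no obstruction to collapse, and no upper bound on the dimension of the times at which the support lies in a given set.

The answer to the first question is that no assumption is needed.

\begin{theorem}\label{t1}
For every Feller motion $Y$ as above, almost surely:

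\noindent(i) $\dim(H\cap(s,t))=1$ for all $0\le s<t\le\zeta$;

\noindent(ii) $\dim(H^r_F\cap(t,\zeta))=1$ for all $r>0$ and $0\le t<\zeta$.
\end{theorem}

For the second question we need a jump kernel.

\medskip
\noindent{\bf Assumption (N).} We have $C_c^\infty(\R^d)\subseteq\cD(\cA)$. There is a kernel $N(x,dy)$, with $N(x,\{x\})=0$ and $N(x,B(x,r)^c)<\infty$ for $r>0$, such that
\[
\cA\phi(x)=\int(\phi(y)-\phi(x))\,N(x,dy)\quad\text{whenever $\phi\in C_c^\infty$ is constant near $x$.}
\]

Every L\'evy process satisfies (N), with $N(x,D)=\nu(D-x)$ for its L\'evy measure $\nu$. Define the \emph{flux} of $\mu$ out of a Borel set $D$, and out of its own support, by
\[
J(\mu,D)=\int N(x,D^c)\,\mu(dx),\qquad \Phi(\mu)=J(\mu,S(\mu)).
\]

\begin{theorem}\label{t2}
Assume (N). Almost surely the following hold.

\noindent(i) $\Phi(X_t)\le1/2$ for all $t>0$, and $\dim\{t>0:\Phi(X_t)\ge a\}\le1-2a$ for all $a\in(0,1/2]$.

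\noindent(ii) For all open sets $D\subseteq\R^d$ and all open intervals $I$ with $H_D\cap I\ne\emptyset$,
\begin{equation}\label{dimf}
\dim(H_D\cap I)=1-2\inf_{t\in H_D\cap I}J(X_t,D).
\end{equation}
If $Y$ is symmetric stable, then for each compact convex set $D$, \eqref{dimf} also holds a.s.\ for all such $I$. In particular it applies to $H_x^r$.
\end{theorem}

For stable motions both bounds in (i) are attained in every time interval. Here ``symmetric stable'' means that $\cA=-(-\Delta)^{\alpha/2}$, so that $\nu(dy)=c_{d,\alpha}|y|^{-d-\alpha}dy$. We put $\sigma=\nu(B_1^c)$.

\begin{theorem}\label{t3}
Let $Y$ be symmetric stable with $\alpha\in(0,2)$. Almost surely, for all $a\in(0,1/2]$ and all $0\le s<t\le\zeta$, the set $\{u\in H\cap(s,t):\Phi(X_u)=a\}$ is nonempty and has Hausdorff dimension $1-2a$.
\end{theorem}

The last theorem gives the exact rate of the collapse discovered by Tribe. Write $|\cdot|$ for Lebesgue measure, and for $0<t<\zeta$ let
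\[
r_t=\big(|S(X_t)|/|B_1|\big)^{1/d},\qquad R_t=\sup\{|y-F|:y\in S(X_t)\}.
\]

\begin{theorem}\label{t4}
Let $Y$ be symmetric stable with $\alpha\in(0,2)$. Almost surely,
\[
R_t^\alpha\ge r_t^\alpha\ge2\sigma X_t(1)\quad\text{for all }0<t<\zeta,
\qquad\text{and}\qquad
\liminf_{t\uparrow\zeta}\frac{R_t^\alpha}{X_t(1)}=\liminf_{t\uparrow\zeta}\frac{r_t^\alpha}{X_t(1)}=2\sigma .
\]
\end{theorem}

\begin{remark}
Theorem \ref{t3} does not extend to all L\'evy processes, since $\Phi(X_t)\le\nu(\R^d)X_t(1)$ when $\nu$ is finite. Nor does \eqref{dimf} extend to all motions and all compact sets. For unit drift on $\R$, $X_0=\delta_0$ and $D=\{1\}$, the flux vanishes but $H_D=\{1\}$ on $\{\zeta>1\}$.
\end{remark}

The mass outside $D$ behaves like a Feller diffusion with immigration at rate $J$. This is a multiple of a squared Bessel process of dimension $4J$, whose zero set has dimension $1-2J$. The comparison was introduced in \cite{HM22}; see \cite{FFS85,FUB14} for the description of such zero sets as random cutouts. To handle irregular immigration, \cite{HM26} combined a two-point estimate with a one-sided maximal inequality. Our Lemma \ref{hit} is a discrete-time form of that argument, and the idea behind it is theirs. Working on a time grid removes the need for a killed generator and for continuity of the immigration, and we keep track of the critical value $1/2$.

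The upper bounds come from It\^o's formula for $X_t(\phi)$. For Theorems \ref{t3} and \ref{t4} we must create a prescribed amount of flux. We do so by confining one unusually heavy cluster to a ball of a suitable radius. Lower bounds on dimensions are obtained by intersecting with independent random sets, a method that goes back to Hawkes \cite{Haw71} among others. Its combination with nested intervals is in the spirit of \cite{KPX00}.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{s2} proves the four theorems from three estimates, Lemmas \ref{hit}, \ref{semi} and \ref{seed}. Lemma \ref{hit} is proved in Section \ref{s3} and Lemma \ref{seed} in Section \ref{s4}. The elementary Lemma \ref{semi} is proved in the Appendix.

\medskip
\noindent{\bf Notation and conventions.} The constants $c,C$ may change between lines, $\|\cdot\|$ is the supremum norm, and $\bar\mu=\mu/\mu(1)$. Filtrations are right-continuous and complete. Every random set whose dimension appears inside a probability is $\sigma$-compact.

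\section{Proof of the main results}\label{s2}

\subsection{Zeros of the mass outside a closed set}

We use the following standard facts \cite[Chapter II]{Per02}. A sum of independent superprocesses with the same motion is again such a superprocess (the branching property). The total mass is a Feller diffusion, a martingale with $\operatorname{Var}X_t(1)=t\mu(1)$ under $\P_\mu$. For Borel $0\le f\le1$,
\begin{equation}\label{mom}
\E_\mu X_t(f)=\mu(P_tf),\qquad \operatorname{Var}X_t(f)\le t\,\mu(P_tf),\qquad \P_\mu(\zeta\le t)=e^{-2\mu(1)/t}.
\end{equation}

For $b\ge0$, a \emph{$b$-process} is a nonnegative solution of $dZ_t=\sqrt{Z_t}\,d\beta_t+b\,dt$, where $\beta$ is a Brownian motion independent of $X$. It starts from $0$ unless stated otherwise. Thus $4Z$ is a squared Bessel process of dimension $4b$, and the sum of independent $b$- and $b'$-processes is a $(b+b')$-process \cite[Chapter XI]{RY99}. The pair $(X,Z)$ is strong Markov and obeys Blumenthal's zero-one law.

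For a closed set $K$, possibly empty, define
\[
e_h(\mu,K)=\int\Pi_x\big(Y_s\notin K\text{ for some }s\in[0,h]\big)\,\mu(dx).
\]
The following lemma is proved in Section \ref{s3}.

\begin{lemma}\label{hit}
Let $Z$ be a $b$-process and $(X_0,Z_0)=(\mu,z)$. Let $K$ be closed, $h>0$ and $q<1/2$. If $e_h(\mu,K)+z+bh\le qh$, then
\[
\P\big(X_t(K^c)=Z_t=0\text{ for some }t\in(0,h]\big)\ge p(q):=(1-2q)^3/48 .
\]
\end{lemma}

For $0<b<1/2$, the zero set of a $b$-process is the closed range of a stable subordinator of index $1-2b$ \cite{MO69}. Hawkes' theorem (\cite{Haw71}; see also \cite[Chapter 5]{Ber99}) therefore reads as follows. The case $b=0$ is trivial.

\begin{lemma}\label{hawkes}
Let $Z$ be a $b$-process with $0\le b<1/2$, and let $E\subseteq(0,\infty)$ be a fixed Borel set.

\noindent(i) If $\dim E<2b$, then a.s.\ $Z$ has no zero in $E$.

\noindent(ii) If $\dim E>2b$, then $Z$ has a zero in $E$ with positive probability.
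\end{lemma}

By (i) and Fubini's theorem, a random set $E$ independent of $Z$ satisfies
\begin{equation}\label{codim}
\P(\dim E\ge2b)\ge\P(Z\text{ has a zero in }E).
\end{equation}

\begin{corollary}\label{local}
Let $\mu\neq0$, $q<1/2$, and let $D$ be open or compact. Suppose that there are $h_n\downarrow0$ and compact sets $K_n\subseteq D$ with $\limsup_ne_{h_n}(\mu,K_n)/h_n\le q$. Then $\P_\mu$-a.s., $\dim(H_D\cap(0,\eps))\ge1-2q$ for all $\eps>0$.
\end{corollary}

\begin{proof}
Let $Z$ be a $b$-process with $0<b<1/2-q$. By Lemma \ref{hit}, and since $\P_\mu(\zeta\le h_n)\to0$, the probability that $Z$ has a zero in $H_D\cap(0,h_n]$ stays bounded away from $0$ for large $n$. By Blumenthal's law, $Z$ a.s.\ has arbitrarily small zeros in $H_D$. Apply \eqref{codim} and let $b\uparrow1/2-q$.
\end{proof}

The next lemma transfers statements at time $0$ to later times. Put $T_n=\inf\{t:X_t(1)\le1/n\}$, so that $T_n<\zeta$ and $T_n\uparrow\zeta$.

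\begin{lemma}\label{transfer}
(i) Let $\xi$ be $X$ or $(X,Z)$. Let $\cB$ be a Borel subset and $\cB'$ an $F_\sigma$ subset of its state space, and put $E=\{t>0:\xi_t\in\cB'\}$. Suppose that from each starting point in $\cB$, a.s.\ $\dim(E\cap(0,\eps))\ge\theta$ for all $\eps>0$. Then from any starting point, a.s.\ $\dim(E\cap I)\ge\theta$ for every open interval $I\subseteq(0,\infty)$ during which $\xi$ visits $\cB$.

\noindent(ii) Let $\Gamma_n$ be events determined by $X$. Then a.s.\ on $\{\limsup_n\P(\Gamma_n|\cF_{T_n})>0\}$, infinitely many $\Gamma_n$ occur.
\end{lemma}

\begin{proof}
(i) It is enough to treat one interval $I$ with rational endpoints. Let $\delta>0$. The optional section theorem \cite[IV.84]{DM78} gives a stopping time $T$ such that $T\in I$ and $\xi_T\in\cB$ on $\{T<\infty\}$, and
\[
\P(T<\infty)\ge\P(\xi\text{ visits }\cB\text{ during }I)-\delta.
\]
By the strong Markov property, $\dim(E\cap I)\ge\theta$ a.s.\ on $\{T<\infty\}$. Let $\delta\downarrow0$.

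(ii) Since $X_t=\lim_nX_{t\wedge T_n}$, the event $\Gamma^m=\bigcup_{k\ge m}\Gamma_k$ belongs to $\bigvee_n\cF_{T_n}$. Hence $1_{\Gamma^m}=\lim_n\P(\Gamma^m|\cF_{T_n})\ge\limsup_n\P(\Gamma_n|\cF_{T_n})$ for every $m$.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

(i) The paths of $Y$ are bounded on $[0,1]$. So for any $\mu\ne0$ there are closed balls $K_n$ with $e_{1/n}(\mu,K_n)\le n^{-2}$. Corollary \ref{local} applies with $D=\R^d$ and $q=0$. The Markov property at rational times completes the proof.

(ii) Fix a ball $K=\overline B(x,r')$ with rational centre and radius, and fix $0<b<q<1/2$. Choose $\eta>0$ with $e^{-2/\eta}<p(q)/2$. Put $\mu_n=X_{T_n}$ and $h_n=\eta\mu_n(1)$. We claim that
\begin{equation}\label{small}
e_{h_n}(\mu_n,K)/h_n=\eta^{-1}e_{h_n}(\bar\mu_n,K)\to0\quad\text{a.s.\ on }\{F\in B(x,r')\}.
\end{equation}
Take a continuous $0\le g_0\le1$ supported in $B(x,r')$ with $g_0(F)=1$, and $g\in\cD(\cA)$ with $\|g-g_0\|\le\eps$. Let $\tau=\inf\{t\ge0:Y_t\notin K\}$. Then $g_0(Y_\tau)=0$ on $\{\tau<\infty\}$, and Dynkin's formula gives
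\[
e_h(\delta_y,K)\le1-\Pi_y\big[g_0(Y_{\tau\wedge h})\big]\le1-g_0(y)+2\eps+h\|\cA g\|.
\]
Integrating against $\bar\mu_n\to\delta_F$ and letting $\eps\downarrow0$ proves \eqref{small}.

Let $\Gamma_n=\{\dim(H_K\cap(T_n,\zeta))\ge2b\}$. On the event $\{e_{h_n}(\mu_n,K)\le(q-b)h_n\}$, start a $b$-process at time $T_n$. Lemma \ref{hit}, \eqref{mom} and \eqref{codim} then give
\[
\P(\Gamma_n|\cF_{T_n})\ge p(q)-e^{-2/\eta}\ge p(q)/2 .
\]
By \eqref{small} and Lemma \ref{transfer}(ii), infinitely many $\Gamma_n$ occur a.s.\ on $\{F\in B(x,r')\}$. Let $b\uparrow1/2$. Every ball $B(F,r)$ contains a rational closed ball $K$ with $F$ in its interior, so (ii) follows. \qed

\subsection{Proof of Theorem \ref{t2}}

The upper bounds rest on the following lemma, which is proved in the Appendix.

\begin{lemma}\label{semi}
Let $U_t=U_0+M_t+\int_0^tv_s\,ds$ be nonnegative, where $v$ is continuous and adapted, and $M$ is a continuous local martingale with $d\langle M\rangle_t\le U_t\,dt$. Fix $a>0$. Then a.s.\ the set $\{t>0:U_t=0,\ v_t>a\}$ is empty if $a>1/2$, and has dimension at most $1-2a$ if $a\le1/2$.
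\end{lemma}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Choose a countable family $\cC\subset C_c^\infty$ of $[0,1]$-valued functions with the following property: whenever a compact set lies in an open set $O$, some $\phi\in\cC$ equals $1$ on the compact set and has support in $O$. By (N) and monotone convergence,
\[
\Phi(\mu)=\sup\{\mu(\cA\phi):\ \phi\in\cC,\ \supp\phi\cap S(\mu)=\emptyset\}\vee0.
\]
In particular, $\{\Phi>a\}$ is an $F_\sigma$ subset of $M_F$. For $a>0$,
\[
\{t>0:\Phi(X_t)>a\}\subseteq\bigcup_{\phi\in\cC}\{t>0:X_t(\phi)=0,\ X_t(\cA\phi)>a\}.
\]
Since $\phi^2\le\phi$ and $\cA\phi\in C_0$, \eqref{MP} shows that Lemma \ref{semi} applies to $U_t=X_t(\phi)$. Using it for all rational $a$ proves (i).
\end{proof}

For the lower bound we express $e_u$ in terms of the flux.

\begin{lemma}\label{exit}
Assume (N).

\noindent(i) Let $g\in C_c^\infty$, $0\le g\le1$ and $K=\supp g$. As $u\downarrow0$, uniformly in $\mu\in M_F$,
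\[
(1-u\|\cA g\|)\,e_u(\mu,K)\le\mu(1-g)-u\,\mu(\cA g)+o(u)\mu(1).
\]
(ii) Let $S(\mu)$ be a compact subset of an open set $D$, and let $a>J(\mu,D)$. Then $g$ can be chosen with $K\subset D$, with $g=1$ near $S(\mu)$, and with $0\le-\mu(\cA g)<a$. For this $g$ we have $\limsup_{u\downarrow0}e_u(\mu,K)/u<a$.
\end{lemma}

\begin{proof}
Let $\tau$ be the exit time from $K$. On $\{\tau\le u\}$ we have $g(Y_\tau)=0$, and hence $P_{u-\tau}g(Y_\tau)\le u\|\cA g\|$. The strong Markov property gives $(1-u\|\cA g\|)\Pi_x(\tau\le u)\le1-P_ug(x)$. Since $\|P_ug-g-u\cA g\|=o(u)$, (i) follows.

For (ii), take such functions $g_n\uparrow1_D$, supported in $D$ and equal to $1$ near $S(\mu)$. By (N) and dominated convergence,
\[
-\mu(\cA g_n)=\iint(1-g_n(y))\,N(x,dy)\,\mu(dx)\downarrow J(\mu,D).\qedhere
\]
\end{proof}

In the stable case, scaling and Lemma \ref{exit}(ii) give
\begin{equation}\label{w}
e_h(\delta_x,\overline B(x,r))=w(hr^{-\alpha}),\qquad\text{where }\ \limsup_{u\downarrow0}\frac{w(u)}u\le\sigma\ \text{ and }\ w(u)\le Cu.
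\end{equation}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
For $t\in H_D$ we have $\Phi(X_t)\ge J(X_t,D)$. So (i) gives ``$\le$'' in \eqref{dimf} for every $D$, and shows that the infimum is at most $1/2$.

Fix an open set $D$ and a rational $a<1/2$. Let $\cB$ be the set of $\mu\ne0$ with compact support in $D$ and $J(\mu,D)<a$. For $\mu\in\cB$, Lemma \ref{exit}(ii) shows that Corollary \ref{local} applies with $q=a$. By Lemma \ref{transfer}(i), a.s.\ for all open intervals $I$,
\begin{equation}\label{low}
J(X_t,D)<a\ \text{ for some }t\in H_D\cap I\quad\Longrightarrow\quad\dim(H_D\cap I)\ge1-2a.
\end{equation}
This holds simultaneously for all rational $a<1/2$ and all $D$ in the countable class $\cU$ of finite unions of rational open balls. For an arbitrary open set $D$, dominated convergence gives
\begin{equation}\label{approx}
t\in H_D,\ J(X_t,D)<a\quad\Longrightarrow\quad t\in H_{D'},\ J(X_t,D')<a\ \text{ for some }D'\in\cU,\ D'\subseteq D.
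\end{equation}
Hence \eqref{low} holds for all open $D$, which proves \eqref{dimf}.

Now let $Y$ be symmetric stable and $D$ compact and convex. For $x\in D$ put $\delta(x)=\dist(x,D^c)$. The set $D^c$ contains an open half-space at distance $\delta(x)$ from $x$, so $N(x,D^c)\ge c\,\delta(x)^{-\alpha}$. Thus any $\mu$ with $S(\mu)\subseteq D$ and $J(\mu,D)<\infty$ is carried by the interior of $D$. For interior points $x$, \eqref{w} gives $e_h(\delta_x,D)/h\le CN(x,D^c)$. Also, since $|\partial D|=0$, Lemma \ref{exit}(ii) gives $\limsup_{h\downarrow0}e_h(\delta_x,D)/h\le N(x,D^c)$. By the reverse Fatou lemma,
\[
\limsup_{h\downarrow0}e_h(\mu,D)/h\le J(\mu,D).
\]
Now \eqref{low} follows as before.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

For the rest of Section \ref{s2}, $Y$ is symmetric stable. The density of $N(y,\cdot)$ is strictly decreasing in the distance from $y$. Therefore
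\begin{equation}\label{rearr}
N(y,S^c)\ge N(y,B(y,r)^c)=\sigma r^{-\alpha}\qquad\text{whenever }|S|\le|B_r|,
\end{equation}
and the inequality is strict unless $S=B(y,r)$ up to a null set. By Fatou's lemma, $y\mapsto N(y,S^c)$ is lower semicontinuous, and hence so is $t\mapsto J(X_t,S)$. For open $D$, the function $N(\cdot,D^c)$ is continuous on $D$.

The next lemma, proved in Section \ref{s4}, adds a small ball with prescribed flux to the support.

\begin{lemma}\label{seed}
Let $a>0$ and $a_1,b\ge0$ satisfy $a+a_1+b<1/2$, and let $C_0>0$. There are $L,\rho_0,p>0$, depending only on these numbers and on $\alpha,d$, with the following property. Let $h>0$, let $K$ be closed and $Q$ Borel, and let $Z$ be a $b$-process. Suppose that $(X_0,Z_0)=(\mu,z)$ satisfies
\begin{equation}\label{seedh}
\mu(Q)\ge h,\qquad e_{(L+1)h}(\mu,K)+z\le(a_1L+C_0)h.
\end{equation}
Put $\rho=\rho_0h^{1/\alpha}$. Then with probability at least $p$ there are $t\in(h,(L+1)h]$ and $x\in Q$ such that
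\begin{equation}\label{seedc}
Z_t=0,\qquad S(X_t)\subseteq K\cup\overline B(x,\rho),\qquad\sigma\rho^{-\alpha}X_t(\overline B(x,\rho))>a.
\end{equation}
\end{lemma}

For an open set $D$ define
\[
E_{D,a}=\{t\in H_D:\ J(X_t,D)<a<\Phi(X_t)\}.
\]

\begin{lemma}\label{topup}
Let $X_0=\mu\ne0$ have compact support in an open set $D$, and let $Z$ be a $b$-process. If $J(\mu,D)<a$ and $a+b<1/2$, then a.s.\ $Z$ has arbitrarily small zeros in $E_{D,a}$.
\end{lemma}

\begin{proof}
Put $j=J(\mu,D)$ and choose $\eps>0$ with $a+b+2\eps<1/2$. Set $a_1=j+\eps$ and $a_2=a-j+\eps$, so that $a_1+a_2+b<1/2$. Pick $x_0\in D\setminus S(\mu)$. Removing $x_0$ from $D$ does not change the flux. So Lemma \ref{exit}(ii) gives $g$, equal to $1$ near $S(\mu)$, with
\[
K=\supp g\subset D\setminus\{x_0\},\qquad 0\le-\mu(\cA g)<a_1.
\]
Choose $r>0$ with $\overline B(x_0,3r)\subset D\setminus K$, and put $Q=B(x_0,r)$.

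{\it Step 1. The hypothesis \eqref{seedh}.} Take a nonzero $\psi\in C_c^\infty(Q)$ with $0\le\psi\le1$, and define $\delta=\mu(\cA\psi)/3>0$. For $h>0$ let $s=h/\delta$. If $h$ is small, then $m:=\mu(P_s\psi)\ge2h$. By \eqref{mom} and the Paley--Zygmund inequality,
\[
\P(X_s(Q)\ge h)\ge\frac{m}{4(m+s)}\ge c_0:=\frac{\delta}{4\delta+2}.
\]
Also $\E[X_s(1-g)+Z_s]\le(\mu(1)\|\cA g\|+b)s$. So there is $C_1$, independent of $h$, with
\[
\P\big(X_s(1-g)+Z_s>C_1h\big)\le c_0/4.
\]
Take $L,\rho_0,p$ from Lemma \ref{seed}, with $a_2$ in place of $a$ and with $C_0=2C_1+1$. Apply Lemma \ref{exit}(i) to $X_s$ with $u=(L+1)h$, and recall that $X_s\to\mu$ as $h\downarrow0$. For small $h$ we find that, with probability at least $c_0/2$,
\[
X_s(Q)\ge h\quad\text{and}\quad e_u(X_s,K)+Z_s\le2C_1h+a_1u\le(a_1L+C_0)h.
\]

{\it Step 2. The flux.} By the Markov property at $s$, with probability at least $c_0p/2$ there are $t\in(0,s+u]$ and $x\in Q$ satisfying \eqref{seedc} with $a_2$ in place of $a$. Let $h$ be so small that $\rho<r$. Then $S(X_t)$ lies in $K'=K\cup\overline B(x_0,2r)$, a fixed compact subset of $D$. On $K'$ the function $N(\cdot,D^c)$ agrees with a bounded continuous function on $\R^d$. Hence a.s.\ $J(X_t,D)\to j$ as $h\downarrow0$, uniformly over such $t$.

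The sets $D^c$ and $B(x_0,3r)\setminus\overline B(x,\rho)$ are disjoint, and both miss $S(X_t)$. For $y\in\overline B(x,\rho)$, \eqref{rearr} and the inclusion $B(y,r)\subseteq B(x_0,3r)$ show that the second set has $N(y,\cdot)$-measure at least $\sigma(\rho^{-\alpha}-r^{-\alpha})$. Therefore
\[
\Phi(X_t)\ge J(X_t,D)+a_2\big(1-(\rho/r)^\alpha\big),
\]
and the right side tends to $j+a_2=a+\eps$. So for all small $h$, with probability at least $c_0p/4$, $Z$ has a zero in $E_{D,a}\cap(0,s+u]$. Blumenthal's law finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
For rational $c\in[0,1/2)$ and $i\ge1$, let $Z^{c,i}$ be independent $c$-processes. For a finite set $\Sigma$ of indices $(c,i)$, let $Z^\Sigma$ be the sum of the corresponding processes. It is a $b(\Sigma)$-process, where $b(\Sigma)=\sum_{(c,i)\in\Sigma}c$.

{\it Step 1. An extension property.} We claim that a.s.\ the following holds for all $\Sigma$, all open sets $D$, all open intervals $I$, and all rationals $a>0$, $c\ge0$ with $a+b(\Sigma)+c<1/2$.
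\begin{quote}
$(*)$ If $Z^\Sigma_t=0$ and $J(X_t,D)<a$ for some $t\in H_D\cap I$, then for some $(c,i)\notin\Sigma$ the process $Z^{\Sigma}+Z^{c,i}$ has a zero in $E_{D,a}\cap I$.
\end{quote}
We have $E_{D',a}\subseteq E_{D,a}$ for $D'\subseteq D$. By \eqref{approx} it is therefore enough to fix $\Sigma,a,c$, a set $D\in\cU$ and a rational interval $I$. Put $E=\{t\in E_{D,a}:Z^\Sigma_t=0\}$.

Suppose first that $(X,Z^\Sigma)$ starts from $(\mu,0)$, with $\mu$ as in Lemma \ref{topup}. Apply that lemma to the sum of $Z^\Sigma$ and an independent $b'$-process, where $b'<1/2-a-b(\Sigma)$. By \eqref{codim}, a.s.\ $\dim(E\cap(0,\eps))\ge1-2a-2b(\Sigma)$ for all $\eps>0$. Lemma \ref{transfer}(i) now shows that, for the original process, a.s.\ under the hypothesis of $(*)$,
\[
\dim(E\cap I)\ge1-2a-2b(\Sigma)>2c.
\]
Condition on $(X,Z^\Sigma)$. By Lemma \ref{hawkes}(ii), the infinitely many independent processes $Z^{c,i}$, $(c,i)\notin\Sigma$, each have a zero in $E\cap I$ with the same positive probability. So a.s.\ one of them does, which proves $(*)$.

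{\it Step 2. Nested intervals.} Fix an outcome for which $(*)$ and Theorems \ref{t1} and \ref{t2} hold. Let $a\in(0,1/2]$, and let $I$ be a nonempty open subinterval of $(0,\zeta)$. Choose rationals $0<a_1<a_2<\cdots\uparrow a$, and rationals $c_n\ge0$ with $\sum_nc_n=1/2-a$.

We construct times $t_n$, decreasing open intervals $I_n$, decreasing bounded open sets $D_n$ with $|\partial D_n|=0$, and increasing index sets $\Sigma_n$, such that
\begin{equation}\label{ind}
t_n\in H_{D_n}\cap I_n,\qquad Z^{\Sigma_n}_{t_n}=0,\qquad J(X_{t_n},D_n)<a_{n+1},\qquad b(\Sigma_n)=c_1+\dots+c_n .
\end{equation}
To begin, take $I_0=I$, $\Sigma_0=\emptyset$, any $t_0\in H\cap I$, and a large ball $D_0$.

Given \eqref{ind}, apply $(*)$ with $a_{n+1}$ and $c_{n+1}$. This yields $\Sigma_{n+1}$ and a zero $t_{n+1}\in H_{D_n}\cap I_n$ of $Z^{\Sigma_{n+1}}$ such that $\mu=X_{t_{n+1}}$ satisfies $J(\mu,D_n)<a_{n+1}<\Phi(\mu)$. For $r>0$ let
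\[
G_r=\{y\in D_n:\dist(y,S(\mu))<r\}.
\]
The set $\{\dist(\cdot,S(\mu))=r\}$ has no Lebesgue density points, so it is null. Hence $|\partial G_r|=0$, and $r\mapsto J(\mu,G_r)$ is continuous. This function tends to $\Phi(\mu)$ as $r\downarrow0$ and equals $J(\mu,D_n)$ for large $r$. We may therefore take $D_{n+1}=G_r$ with
\[
a_{n+1}<J(\mu,\overline D_{n+1})=J(\mu,D_{n+1})<a_{n+2}.
\]
By lower semicontinuity, there is an open interval $I_{n+1}\ni t_{n+1}$, of length at most $1/(n+1)$ and with closure in $I_n$, such that
\begin{equation}\label{keep}
J(X_u,\overline D_{n+1})>a_{n+1}\quad\text{for all }u\in I_{n+1}.
\end{equation}
This completes the induction.

The times $t_n$ converge to a point $t_*\in\bigcap_nI_n$. For $m\ge n$ we have $S(X_{t_m})\subset D_n$ and $Z_{t_m}^{\Sigma_n}=0$. By continuity, $S(X_{t_*})\subseteq\overline D_n$ and $Z^{\Sigma_n}_{t_*}=0$. With \eqref{keep} this gives
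\begin{equation}\label{limit}
t_*\in H\cap I,\qquad\Phi(X_{t_*})\ge a,\qquad Z^{\Sigma_n}_{t_*}=0\ \text{ for all }n,\qquad2b(\Sigma_n)\uparrow1-2a.
\end{equation}

{\it Step 3. The dimension.} By Fubini's theorem, almost every path of $X$ has the property that Step 2 applies, for all $a$ and $I$, for almost every realization of $(Z^{c,i})$. Fix such a path, and then fix $a$ and $I$. The upper bound on the dimension is Theorem \ref{t2}(i). If $a=1/2$, that theorem and \eqref{limit} give $\Phi(X_{t_*})=1/2$, as required.

Let $a<1/2$, and put
\[
E_0=\{t\in H\cap I:\Phi(X_t)=a\},\qquad E_k=\{t\in H\cap I:\Phi(X_t)\ge a+1/k\}\quad(k\ge1).
\]
By Theorem \ref{t2}(i), $\dim E_k<1-2a$ for $k\ge1$. Suppose that $\dim E_0<1-2a$ as well. The sets $E_k$ are now deterministic. By Lemma \ref{hawkes}(i), for almost every realization of $(Z^{c,i})$, no $Z^\Sigma$ with $\dim E_k<2b(\Sigma)<1$ has a zero in $E_k$, for any $k\ge0$. But $t_*$ lies in some $E_k$, which contradicts \eqref{limit}. Hence $\dim E_0=1-2a$.
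\end{proof}

\subsection{Proof of Theorem \ref{t4}}

Clearly $R_t\ge r_t$. By \eqref{rearr} and Theorem \ref{t2}(i),
\[
\sigma r_t^{-\alpha}X_t(1)\le\Phi(X_t)\le1/2\quad\text{for all }0<t<\zeta.
\]
It remains to show that $\liminf_{t\uparrow\zeta}R_t^\alpha/X_t(1)\le2\sigma$. We use the law of the extinction point, which is due to Tribe \cite{Tri92} and is rederived in Section \ref{s4}:
\begin{equation}\label{lawF}
\E_\mu f(F)=\E_\mu\big[\bar\mu(P_\zeta f)\big]\quad\text{for bounded continuous }f.
\end{equation}

Fix $\eta\in(0,1)$. By the strict form of \eqref{rearr} and lower semicontinuity, there is $\delta>0$ such that $N(y,\overline B_1^{\,c})\ge(1+\delta)\sigma$ for $\eta\le|y|\le1$. Take any $a<1/2$ with $a(1+\delta/2)>1/2$. Put $\rho(\mu)=(\sigma\mu(1)/a)^{1/\alpha}$. Let $\cB$ be the Borel set of all $\mu\ne0$ such that $\Phi(\mu)\le1/2$ and $S(\mu)\subseteq\overline B(x,\rho(\mu))$ for some $x$.

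For $\mu\in\cB$, with such an $x$ and with $\rho=\rho(\mu)$, scaling gives
\[
\tfrac12\ge\Phi(\mu)\ge J(\mu,\overline B(x,\rho))\ge a\big(1+\delta\,\bar\mu(B(x,\eta\rho)^c)\big).
\]
Hence $\bar\mu(B(x,\eta\rho))\ge1/2$. By \eqref{lawF}, \eqref{mom} and scaling, $F$ has under $\P_\mu$ the law of $Y_0+\mu(1)^{1/\alpha}\Theta$. Here $Y_0$ has law $\bar\mu$, and $\Theta$ is an independent variable with a strictly positive density that does not depend on $\mu$. Therefore
\begin{equation}\label{centre}
\P_\mu(|F-x|\le2\eta\rho)\ge\tfrac12\P\big(|\Theta|\le\eta(\sigma/a)^{1/\alpha}\big)=:c>0.
\end{equation}
On this event, $S(\mu)\subseteq\overline B(F,(1+2\eta)\rho)$.

Now let $\mu\ne0$ be arbitrary. Apply Lemma \ref{seed} with $K=\emptyset$, $Q=\R^d$, $h=\mu(1)$, $a_1=b=z=0$ and $C_0=1$. Together with Theorem \ref{t2}(i), it shows that $X$ visits $\cB$ at a positive time with $\P_\mu$-probability at least $p$, where $p$ does not depend on $\mu$. By the section theorem there is a stopping time $T>0$ with $X_T\in\cB$ on $\{T<\infty\}$ and $\P_\mu(T<\infty)\ge p/2$. The strong Markov property and \eqref{centre} give
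\[
\P_\mu\big(R_t^\alpha/X_t(1)\le(1+2\eta)^\alpha\sigma/a\ \text{ for some }t\in(0,\zeta)\big)\ge cp/2.
\]
Use this with $\mu=X_{T_n}$ and apply Lemma \ref{transfer}(ii). It follows that a.s.\ $\liminf_{t\uparrow\zeta}R_t^\alpha/X_t(1)\le(1+2\eta)^\alpha\sigma/a$. Let $a\uparrow1/2$, and then $\eta\downarrow0$. \qed

\section{Moments of the number of zeros}\label{s3}

In this section we prove Lemma \ref{hit}. Put $\gamma=(1+2q)/4\in(q,1/2)$. Fix $n\ge1$, and let $\Delta=h/n$ and $t_j=j\Delta$ for $0\le j\le n$.

\medskip
{\it Step 1. Decomposition on the grid.} Let $V_0=\mu$. Given $V_0,\dots,V_j$, let $V_{j+1}$ be the state at time $\Delta$ of a superprocess started from the restriction $V_j|_K$. Let $G_0=z$, and let $G_1,\dots,G_n$ be independent copies of a $b$-process at time $\Delta$, independent of the $V_j$. Let $\cG$ be the $\sigma$-field generated by all these variables.

Given $\cG$, run independent superprocesses $X^j$ from $V_j|_{K^c}$, and independent $0$-processes $Z^j$ from $G_j$. By the branching and Markov properties,
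\[
\Big(V_k+\sum_{j<k}X^j_{t_k-t_j},\ \ G_k+\sum_{j<k}Z^j_{t_k-t_j}\Big)_{0\le k\le n}
\]
has the law of $(X_{t_k},Z_{t_k})_{0\le k\le n}$, and we identify the two.

Put $A_j=V_j(K^c)+G_j$ and $W^j=X^j(1)+Z^j$. Given $\cG$, the $W^j$ are independent Feller diffusions started from $A_j$, and
\begin{equation}\label{dom}
X_{t_k}(K^c)+Z_{t_k}\le A_k+\sum_{j<k}W^j_{t_k-t_j}.
\end{equation}
By \eqref{mom},
\[
\E V_j(K^c)=\int\Pi_x\big(Y_{t_i}\in K\text{ for }i<j,\ Y_{t_j}\notin K\big)\,\mu(dx).
\]
These events are disjoint, so
\begin{equation}\label{total}
\E\sum_{j=0}^nA_j\le e_h(\mu,K)+z+bh\le qh.
\end{equation}

\medskip
{\it Step 2. Good indices.} Call $k\in\{0,\dots,n\}$ \emph{good} if
\[
\sum_{j=i}^kA_j\le\gamma\Delta(k-i+1)\quad\text{for all }0\le i\le k.
\]
Take the largest bad index $k$ and a block $\{i,\dots,k\}$ that violates this inequality, and then repeat below $i$. This covers the bad indices by disjoint blocks, on each of which the average of $A_j$ exceeds $\gamma\Delta$. By \eqref{total}, the expected number of bad indices is at most $nq/\gamma$.

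If $k$ is good and $0\le c_0\le\dots\le c_k$, then summation by parts, with $c_{-1}=0$, gives
\begin{equation}\label{abel}
\sum_{j=0}^kc_jA_j=\sum_{i=0}^k(c_i-c_{i-1})\sum_{j=i}^kA_j\le\gamma\Delta\sum_{j=0}^kc_j.
\end{equation}

\medskip
{\it Step 3. The two-point estimate.} Let $\Gamma_k$ be the event that $W^j_{t_k-t_j}=0$ for all $j<k$. By \eqref{mom},
\[
p_k:=\P(\Gamma_k|\cG)=\exp\Big(-\frac2\Delta\sum_{j<k}\frac{A_j}{k-j}\Big).
\]
Let $k\ge1$ be good. Applying \eqref{abel} with $c_j=1/(k-j)$ for $j<k$ and $c_k=1$ gives $1/p_k\le(e^2n)^{2\gamma}$.

Now let $k<l\le n$. Since $0$ is absorbing for each $W^j$,
\begin{equation}\label{two}
\frac{\P(\Gamma_k\cap\Gamma_l|\cG)}{p_kp_l}=\exp\Big(\frac2\Delta\sum_{j<k}\frac{A_j}{l-j}\Big)\le\Big(\frac{en}{l-k}\Big)^{2\gamma}.
\end{equation}
The inequality is \eqref{abel} with $c_j=1/(l-j)$, for which $\sum_{j\le k}c_j\le1+\log(n/(l-k))$.

\medskip
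{\it Step 4. Conclusion.} Fix $0<\eta<1-q/\gamma$, and set
\[
\Xi_n=\frac1n\sum_{\eta n\le k\le n}1_{\{k\text{ is good}\}}\frac{1_{\Gamma_k}}{p_k}.
\]
Goodness is $\cG$-measurable, so Step 2 gives $\E\Xi_n\ge1-\eta-q/\gamma$. By Step 3,
\[
\E\Xi_n^2\le\frac{n+1}{n^2}\Big[(e^2n)^{2\gamma}+2\sum_{m=1}^n\Big(\frac{en}m\Big)^{2\gamma}\Big]\le\frac6{1-2\gamma}
\]
for large $n$, because $2\gamma<1$ and $2e<6$.

If $k$ is good and $\Gamma_k$ occurs, then \eqref{dom} gives $X_{t_k}(K^c)+Z_{t_k}\le A_k\le\gamma\Delta$. So for large $n$, the Cauchy--Schwarz inequality yields
\[
\P\Big(\inf_{t\in[\eta h,h]}\big(X_t(K^c)+Z_t\big)\le\frac{\gamma h}n\Big)\ge\P(\Xi_n>0)\ge\frac{1-2\gamma}6\Big(1-\eta-\frac q\gamma\Big)^2.
\]
Letting $n\to\infty$, the infimum is $0$ with at least this probability. It is attained, because $K^c$ is open and so $t\mapsto X_t(K^c)$ is lower semicontinuous. Finally let $\eta\downarrow0$, and note that $1-2\gamma=(1-2q)/2$ and $1-q/\gamma\ge(1-2q)/2$. This proves Lemma \ref{hit}. \qed

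\section{Heavy clusters}\label{s4}

Let $V_hf$ be the log-Laplace semigroup. Thus $\E_\mu e^{-X_h(f)}=e^{-\mu(V_hf)}$, and $V_hf$ is the mild solution of $\partial_hV=\cA V-V^2/2$ with $V_0=f$. By \cite[Section II.7]{Per02}, there are finite measures $\N^h_x$ on $M_F\setminus\{0\}$ such that
\[
\int(1-e^{-\xi(f)})\,\N_x^h(d\xi)=V_hf(x).
\]
Under $\P_\mu$, the measure $X_h$ is distributed as $\sum_i\xi_i$, where $(x_i,\xi_i)$ is a Poisson process with intensity $\mu(dx)\N_x^h(d\xi)$.

For constant $\lambda$ we have $V_h\lambda=\lambda/(1+\lambda h/2)$. So $\N_x^h$ has total mass $2/h$, and under it $\xi(1)$ has density $(2/h)^2e^{-2m/h}$, $m>0$. Linearizing the equation at $\lambda$ gives
\[
\partial_\eps V_h(\lambda+\eps f)\big|_{\eps=0}=(1+\lambda h/2)^{-2}P_hf.
\]
We compare this with the case $f=1$ and use the uniqueness of Laplace transforms. This gives the conditional means
\begin{equation}\label{cond}
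\N_x^h[\xi(f)\,|\,\xi(1)]=\xi(1)P_hf(x),\qquad\E_\mu[X_h(f)\,|\,X_h(1)]=X_h(1)\,\bar\mu(P_hf).
\end{equation}

The second identity and the Markov property imply
\[
\E_\mu\big[\bar X_{kh}(f);\ kh<\zeta\le(k+1)h\big]=\bar\mu(P_{kh}f)\,\P_\mu\big(kh<\zeta\le(k+1)h\big).
\]
Summing over $k\ge0$ and letting $h\downarrow0$ gives \eqref{lawF}.

\begin{proof}[Proof of Lemma \ref{seed}]
Choose $\eps>0$ with $q:=a+a_1+b+5\eps<1/2$. Then choose $L$ so large that
\[
(a+\eps)(L+1)<(a+2\eps)L,\qquad C_0+b\le\eps L.
\]
For $M\ge1$ define $\rho_0$ by $\sigma M\rho_0^{-\alpha}=a+\eps$. By \eqref{w}, we may fix $M$ so large that
\begin{equation}\label{M}
(M+1)\,w\big((L+1)\rho_0^{-\alpha}\big)\le(a+2\eps)L,\qquad\frac{(M+1)L(a+\eps)^2}{\eps^2M^2}\le\frac{p(q)}2.
\end{equation}

{\it Step 1. One heavy cluster.} Call a pair $(x,\xi)$ \emph{heavy} if
\[
Mh\le\xi(1)\le(M+1)h,\qquad e_{Lh}(\xi,\overline B(x,\rho))\le(a+3\eps)Lh.
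\]
Condition $\N_x^h$ on the first requirement. By \eqref{cond}, \eqref{w} and \eqref{M}, the conditional mean of $e_{Lh}(\xi,\overline B(x,\rho))$ is at most
\[
(M+1)h\;e_{(L+1)h}(\delta_x,\overline B(x,\rho))\le(a+2\eps)Lh.
\]
Markov's inequality gives
\[
\N_x^h\big(\xi:(x,\xi)\text{ is heavy}\big)\ge\frac{c_1}h,\qquad c_1:=\frac{2\eps}{a+3\eps}\big(e^{-2M}-e^{-2M-2}\big).
\]
In the Poisson representation of $X_h$, mark each heavy pair with $x\in Q$ independently with probability $h/\mu(Q)$. The number of marked pairs is Poisson with mean in $[c_1,2]$. So with probability at least $c_1e^{-2}$ there is exactly one marked pair, say $(x,\xi)$.

{\it Step 2. The other clusters.} Let $\mu'$ be the sum of the unmarked clusters. The pair $(\mu',Z_h)$ is independent of the marked clusters, and the mean measure of $\mu'$ is at most $\mu P_h$. By \eqref{seedh},
\[
\E\big[e_{Lh}(\mu',K)+Z_h\big]\le e_{(L+1)h}(\mu,K)+z+bh\le(a_1+\eps)Lh.
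\]
So with probability at least $\eps/(a_1+2\eps)$, independently of the event in Step 1,
\[
e_{Lh}(\mu',K)+Z_h\le(a_1+2\eps)Lh.
\]

{\it Step 3. Confinement.} Condition on the clusters and on $Z_h$, and suppose that the events of Steps 1 and 2 both occur. Write $X_{h+u}=X'_u+X''_u$, where $X'$ and $X''$ are independent superprocesses started from $\xi$ and $\mu'$.

The process $X'\otimes\delta_0+X''\otimes\delta_1$ is a superprocess on $\R^{d+1}$. Its motion is $Y$ in the first $d$ coordinates and is constant in the last one. Apply Lemma \ref{hit} to it, with horizon $Lh$ and with the closed set $(\overline B(x,\rho)\times\{0\})\cup(K\times\{1\})$. The hypothesis holds because
\[
e_{Lh}(\xi,\overline B(x,\rho))+e_{Lh}(\mu',K)+Z_h+bLh\le qLh.
\]
So with probability at least $p(q)$ there is $u\in(0,Lh]$ with
\[
S(X'_u)\subseteq\overline B(x,\rho),\qquad S(X''_u)\subseteq K,\qquad Z_{h+u}=0.
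\]

The martingale $X'(1)$ starts above $Mh$, and its variance at time $Lh$ is at most $(M+1)Lh^2$. By Doob's inequality and \eqref{M}, it stays strictly above $aMh/(a+\eps)$ on $[0,Lh]$, except with probability at most $p(q)/2$. In that case $\sigma\rho^{-\alpha}X'_u(1)>a$, so \eqref{seedc} holds at $t=h+u$. The lemma follows with
\[
p=c_1e^{-2}\cdot\frac{\eps}{a_1+2\eps}\cdot\frac{p(q)}2.\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{semi}}

For a rational $r>0$ and an integer $n\ge1$, consider the $\cF_r$-event $\Omega'=\{1/n<U_r<n,\ a<v_r<n\}$. On $\Omega'$ let
\[
T=(r+1)\wedge\inf\{t\ge r:\ U_t\ge n\text{ or }v_t\notin(a,n)\}.
\]
If $U$ vanishes on an interval, then $M$ is constant there, and so $v=0$ there. Hence any $t>0$ with $U_t=0$ and $v_t>a$ is a limit from the left of rationals at which $U>0$. It follows that $t\in(r,T)$ for some $r$ and $n$. So it suffices to fix $r,n$ and to study the zeros of $U$ in $[r,T]$, conditionally on $\Omega'$.

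Let $p\in(1-2a,1)$ with $p\ne0$, let $\eps\in(0,1]$, and put $f(u)=(u+\eps)^p/p$. By It\^o's formula, the drift of $f(U_t)$ on $[r,T]$ is at least
\begin{equation}\label{drift}
a(U_t+\eps)^{p-1}-\frac{1-p}2U_t(U_t+\eps)^{p-2}\ge\Big(a-\frac{1-p}2\Big)(U_t+\eps)^{p-1}>0.
\end{equation}

If $a>1/2$, take $p<0$. Then $(U_{t\wedge T}+\eps)^p$, $t\ge r$, is a bounded supermartingale that starts below $n^{|p|}$. So $U$ has a zero in $[r,T]$ with probability at most $(n\eps)^{|p|}$. Let $\eps\downarrow0$.

If $a\le1/2$, then $p>0$ and $0\le f(U_t)\le(n+1)^p/p$ on $[r,T]$. So \eqref{drift} gives
\begin{equation}\label{occ}
\E\int_r^T(U_t+\eps)^{p-1}dt\le C,\quad\text{uniformly in }\eps.
\end{equation}
Take $\eps=1/m$, and divide $[r,r+1]$ into $m$ closed intervals of length $\eps$. Let $S_k$ be the first zero of $U$ that lies in both $[r,T]$ and the $k$th interval, with $S_k=\infty$ if there is none. Since $v\le n$ on $[r,T]$, we have $\E[U_{(S_k+s)\wedge T}|\cF_{S_k}]\le n\eps$ on $\{S_k<\infty\}$ for $0\le s\le\eps$. By Jensen's inequality,
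\[
(n+1)^{p-1}\eps^p\,\P(S_k<\infty)\le\E\Big[\int_0^\eps\big(U_{(S_k+s)\wedge T}+\eps\big)^{p-1}ds;\ S_k<\infty\Big].
\]
Each time, including $T$, lies in at most three of the intervals $[S_k,S_k+\eps]$. Summing over $k$ and using \eqref{occ}, we obtain
\[
(n+1)^{p-1}\eps^p\,\E\,\#\{k:S_k<\infty\}\le3C+3\eps^p.
\]
By Fatou's lemma, the zero set of $U$ in $[r,T]$ a.s.\ has finite $p$-dimensional Hausdorff measure. Letting $p\downarrow1-2a$ completes the proof. \qed

\end{document}
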